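\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\G}{{\Gamma}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
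\DeclareMathOperator{\diag}{diag}

\title{Homotopy type of character varieties of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every torus knot and every real or complex reductive group $G$, the $G$-character variety strongly deformation retracts onto the character variety of a maximal compact subgroup. The same holds for all finitely generated central extensions of virtually free groups, which settles conjectures of Florentino--Lawton and Gonz\'alez-Prieto--Mart\'inez--Mu\~noz. We show that the $\SU(3)$ and $\SL(3,\CC)$-character varieties of any torus knot are homotopy equivalent to an explicit wedge of $2$-spheres and $4$-spheres. Finally, we prove that the retraction property, required for all complex reductive groups, connected or not, characterizes torus knots among all knots.
\end{abstract}

\maketitle

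\section{Introduction}\label{sec:introduction}

In this paper, a \emph{reductive group} is a complex reductive affine algebraic group, or the group of real points of such a group defined over $\RR$. It need not be connected. Given a finitely generated group $\G$, a reductive group $G$ acts by conjugation on the representation variety $R(\G,G)=\Hom(\G,G)$. The space $X(\G,G)$ of closed orbits is the \emph{character variety}. For complex $G$, it is the GIT quotient with its Euclidean topology. A maximal compact subgroup $K\subset G$ gives an inclusion
\begin{equation}\label{eq:inclusion}
 X(\G,K)=R(\G,K)/K\hookrightarrow X(\G,G).
\end{equation}
Following Florentino and Lawton \cite{FLflawed}, $\G$ is \emph{$G$-flawed} if $X(\G,K)$ is a strong deformation retract of $X(\G,G)$, and \emph{flawed} if this holds for all connected complex $G$. Free groups \cite{FL09,CFLO}, abelian groups \cite{FL14,PS}, nilpotent groups \cite{Bergeron} and their free products \cite{FLflawed} are flawed. Closed orientable surface groups of genus at least $2$ are not \cite{BF}.

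Much less was known for the torus knot groups
$$
 \G_{n,m}=\la a,b \mid a^n=b^m\ra, \qquad \gcd(n,m)=1.
$$
They are $\SL(2,\CC)$-flawed, by the descriptions in \cite{Munoz,MM}. Gonz\'alez-Prieto, Mart\'inez and Mu\~noz \cite{GMM} stratified the $\SU(3)$-character variety and compared it with the $\SL(3,\CC)$-character variety described in \cite{MP}. They proved that \eqref{eq:inclusion} is a homotopy equivalence for $G=\SL(3,\CC)$ and $n=2$, and they predicted the same for all $n,m$ and all $G$. Florentino and Lawton \cite{FLflawed,FLtorus} conjectured, more generally, that the generalized torus link groups
$$
 \la \g_1,\ldots,\g_k\mid \g_1^{n_1}=\cdots=\g_k^{n_k}\ra
$$
are flawed. In \cite{FLtorus} they showed that the character varieties for connected complex $G$ are path-connected when the $n_i$ are pairwise coprime. The twisted Hopf link groups $\la x,y\mid [x^n,y]=1\ra$ were shown to be $\SL(2,\CC)$-flawed in \cite{GLMM}.

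Our first aim is to prove these conjectures. After some preliminaries in Section \ref{sec:minimal}, we obtain the following in Section \ref{sec:retraction}.

\begin{thm*}
Let $\G$ be a finitely generated group with a central subgroup $Z$ such that $\G/Z$ is virtually free, for instance a torus knot group or a generalized torus link group. For every reductive group $G$, there are strong deformation retractions of $R(\G,G)$ onto $R(\G,K)$ and of $X(\G,G)$ onto $X(\G,K)$. The first one is $K$-equivariant.
\end{thm*}

The proof treats the centre and the virtually free quotient separately, a strategy suggested in \cite{FLtorus}. For the centre we use minimal vectors, as Bergeron \cite{Bergeron} did for nilpotent groups, and a rescaling in the spirit of \cite{FL14,PS}. For the quotient we combine centres of mass in $G/K$ with the polar decomposition argument of \cite{FL09}.

In Section \ref{sec:SU3} we identify the common homotopy type in the case of $\SU(3)$. Its homology was computed in \cite{GMM} for $n=2$.

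\begin{thm*}
For all coprime $n,m$, the spaces $X(\G_{n,m},\SU(3))$ and $X(\G_{n,m},\SL(3,\CC))$ are homotopy equivalent to a wedge of $N_2$ copies of $S^2$ and $N_4$ copies of $S^4$, where
\begin{align*}
 N_2&=\tfrac16(n-1)(m-1)(2nm-n-m-4),\\
 N_4&=\tfrac1{12}(n-1)(n-2)(m-1)(m-2).
\end{align*}
Moreover, $X(\G_{n,m},G)$ is simply connected for every simply connected simple complex group $G$ of rank at least $2$.
\end{thm*}

In Section \ref{sec:other} we show that the first theorem extends to no other knot. We count the unknot as a torus knot.

\begin{thm*}
Let $\G$ be the group of a knot in $S^3$. The inclusion \eqref{eq:inclusion} is a homotopy equivalence for every complex reductive group $G$ if and only if the knot is a torus knot. If the knot is hyperbolic, it already fails to be one for $G=\SL(2,\CC)$.
\end{thm*}

For a general satellite knot, the group $G$ that we construct is a finite extension of a power of $\SL(2,\CC)$. We do not know whether a connected $G$ can always be found.

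\section{Representation varieties and minimal vectors}\label{sec:minimal}

Fix a reductive group $G$ and a maximal compact subgroup $K$. By Mostow's theorem, we can realize $G$ as a real algebraic subgroup of some $\SL(r,\RR)$, stable under transposition, with $K=G\cap\SO(r)$. Let $\fp$ be the space of symmetric matrices in the Lie algebra of $G$. The polar decomposition $(k,P)\mapsto ke^P$ is a diffeomorphism $K\times\fp\to G$. The space $G/K$ is a complete simply connected manifold of non-positive curvature, with base point $o=K$.

Choose generators $\g_1,\ldots,\g_s$ of $\G$. They embed $R(\G,G)$ as a closed invariant subset of the space of $s$-tuples of matrices, with the $K$-invariant norm $\|\rho\|^2=\sum_i\tr(\rho(\g_i)^{T}\rho(\g_i))$. Let $\cM\subset R(\G,G)$ be the set of \emph{minimal vectors}, that is, of representations of least norm in their orbit. A matrix of determinant $1$ satisfies $\tr(g^Tg)\geq r$, with equality if it is orthogonal. Hence $R(\G,K)\subset\cM$.

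We shall use the Kempf--Ness theorem in the form due to Richardson and Slodowy \cite[Theorems 7.7 and 9.1]{RS}; see also \cite[Section 4]{CFLO}.

\begin{thm}\label{thm:RS}
There is a $K$-equivariant strong deformation retraction of $R(\G,G)$ onto $\cM$. The continuous projection $R(\G,G)\to X(\G,G)$ induces a homeomorphism $\cM/K\cong X(\G,G)$.
\end{thm}

We also need two standard properties of the polar decomposition.

\begin{lem}\label{lem:polar}
Let $g=ke^P\in G$.
\begin{enumerate}
\item If $g$ commutes with the image of some $\rho\in\cM$, then so do $k$ and $P$.
\item If $gug^{-1}=u'$ with $u,u'\in K$, then $ke^{tP}$ conjugates $u$ to $u'$ for all $t\in\RR$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\rho=\sum\rho_\lambda$ according to the eigenspaces of the symmetric operator $\operatorname{ad}P$. The convex function $\|e^{tP}\rho e^{-tP}\|^2=\sum e^{2t\lambda}\|\rho_\lambda\|^2$ attains its minimum at $t=0$. It takes the same value at $t=1$, since $e^P\rho e^{-P}=k^{-1}\rho k$. So it is constant on $[0,1]$, and $\rho_\lambda=0$ for $\lambda\neq0$. Thus $P$ commutes with $\rho$, and then so does $k$.

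(2) We have $(ku)e^{u^{-1}Pu}=(u'k)e^P$. By uniqueness of the polar decomposition, $ku=u'k$ and $u$ commutes with $P$.
\end{proof}

\section{The inclusion $X(\G,K)\hookrightarrow X(\G,G)$}\label{sec:retraction}

In this section, $\G$ is finitely generated, $Z\subset\G$ is central and $\G/Z$ is virtually free. Set
$$
 R_Z=\{\rho\in R(\G,G)\mid \rho(Z)\subset K\}.
$$
Let $E,E'$ be $K$-invariant subsets of $R(\G,G)$ containing $R(\G,K)$. We say that $E$ \emph{deforms into} $E'$ if there is a $K$-equivariant homotopy $E\times[0,1]\to R(\G,G)$ which starts at the inclusion, ends in $E'$, and is stationary on $R(\G,K)$. The homotopy is allowed to leave $E$. This relation is transitive, by concatenation.

\subsection{The centre}

\begin{lem}\label{lem:phi}
The group $Z$ is finitely generated, and the natural map $Z\to Z\otimes\RR$ extends to a homomorphism $\phi:\G\to Z\otimes\RR$.
\end{lem}

\begin{proof}
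A central extension of a free group splits. So $\G$ has a subgroup $Z\times F$ of finite index $d$, with $F$ free. This subgroup is finitely generated, hence so is $Z$. Compose the transfer $\G\to(Z\times F)^{\mathrm{ab}}$ with the projection to $Z$. The result sends each $z\in Z$ to $z^d$, because $z$ is central. Now pass to $Z\otimes\RR$ and divide by $d$.
\end{proof}

\begin{prop}\label{prop:centre}
The set $\cM$ deforms into $R_Z$.
\end{prop}

\begin{proof}
Let $\rho\in\cM$, and write $\rho(z)=k_ze^{P_z}$ for $z\in Z$. By Lemma \ref{lem:polar}(1), $k_z$ and $P_z$ commute with $\rho(\G)$. In particular, they commute with $\rho(z')$ for $z'\in Z$. As $k_z$ is orthogonal and $P_z$ is symmetric, they also commute with $\rho(z')^T$. Hence they commute with $\rho(z')^T\rho(z')=e^{2P_{z'}}$, and so with $P_{z'}$ and $k_{z'}$. It follows that $P_{zz'}=P_z+P_{z'}$.

Therefore $z\mapsto P_z$ extends to a linear map $P_\rho:Z\otimes\RR\to\fp$, whose values commute with each other and with $\rho(\G)$. This map depends continuously and $K$-equivariantly on $\rho$, since it is determined by the polar decompositions of finitely many $\rho(z)$. The formula
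$$
 \rho_t(\g)=\rho(\g)\exp\big(-tP_\rho(\phi(\g))\big),\qquad t\in[0,1],
$$
thus defines a path of representations, with $\rho_0=\rho$ and $\rho_1(z)=k_z\in K$. If $\rho\in R(\G,K)$, then $P_\rho=0$ and the path is constant.
\end{proof}

\subsection{The virtually free quotient}

By \cite{KPS}, $\G/Z$ acts on a tree without inversions, with finite stabilizers and finite quotient graph. So $\G$ is the fundamental group of a finite graph of groups whose vertex groups $\G_v\subset\G$ contain $Z$ with finite index.

Orient the edges. For an edge $e$ from $v$ to $w$, let $\alpha_e:\G_e\to\G_v$ and $\omega_e:\G_e\to\G_w$ be the inclusions of the edge group. Let $\widetilde\G$ be the quotient of the free product of the $\G_v$ and of infinite cyclic groups $\la t_e\ra$ by the relations
$$
 t_e\,\alpha_e(h)\,t_e^{-1}=\omega_e(h),\qquad h\in\G_e .
$$
Killing the $t_e$ in a maximal subtree gives a map $p:\widetilde\G\to\G$, which is the inclusion on each $\G_v$. This map has a section $j:\G\to\widetilde\G$, given by the loops at a base vertex \cite[I.5.1]{Serre}.

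\begin{prop}\label{prop:tree}
The set $R_Z$ deforms into $R(\G,K)$.
\end{prop}

\begin{proof}
Let $\rho\in R_Z$. The representation $\rho\circ p$ of $\widetilde\G$ consists of the homomorphisms $\rho_v=\rho|_{\G_v}$ and the elements $g_e=\rho(p(t_e))$. We deform it in two steps.

Since $\rho(Z)$ fixes $o$, the points $\rho(\g)o$ are indexed by the finite set $\G_v/Z$. Their centre of mass is the unique minimum of
$$
 x\mapsto\sum_{\g\in\G_v/Z}d(x,\rho(\g)o)^2,\qquad x\in G/K .
$$
Write it as $e^{W_v}o$ with $W_v\in\fp$. It is fixed by $\rho(\G_v)$, and $W_v$ depends continuously and $K$-equivariantly on $\rho$. For $t\in[0,1]$ and $e$ an edge from $v$ to $w$, set
$$
 \rho_v^t=e^{-tW_v}\rho_v\,e^{tW_v},\qquad g_e^t=e^{-tW_w}g_e\,e^{tW_v}.
$$
These data satisfy the relations of $\widetilde\G$, and each $\rho_v^1$ takes values in $K$.

Next write $g_e^1=k_ee^{P_e}$. Keep the $\rho_v^1$ fixed and replace $g_e^1$ by $k_ee^{(1-t)P_e}$. The relations are preserved by Lemma \ref{lem:polar}(2), and at $t=1$ we reach a representation of $\widetilde\G$ into $K$.

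Composing with $j$ gives a path from $\rho\circ p\circ j=\rho$ to a point of $R(\G,K)$. It depends continuously and $K$-equivariantly on $\rho$. If $\rho\in R(\G,K)$, all the $W_v$ and $P_e$ vanish and the path is constant.
\end{proof}

\begin{thm}\label{thm:flawed}
For every reductive group $G$, the space $R(\G,K)$ is a $K$-equivariant strong deformation retract of $R(\G,G)$, and $X(\G,K)$ is a strong deformation retract of $X(\G,G)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:RS} and Propositions \ref{prop:centre} and \ref{prop:tree}, $R(\G,G)$ deforms into $R(\G,K)$. This is the first claim. For the second, take a homotopy deforming $\cM$ into $R(\G,K)$ and compose it with the projection to $X(\G,G)$. The composite is $K$-invariant, so it descends to $\cM/K\times[0,1]=X(\G,G)\times[0,1]$. It starts at the identity, ends in $X(\G,K)$ and fixes $X(\G,K)$ pointwise.
\end{proof}

\begin{cor}
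Torus knot groups, generalized torus link groups, twisted Hopf link groups and finitely generated virtually free groups are $G$-flawed for every reductive group $G$.
\end{cor}

\begin{proof}
Take $Z=\la a^n\ra$, $\la\g_1^{n_1}\ra$, $\la x^n\ra$ and $\{1\}$, respectively. In the first three cases, $\G/Z$ is a free product of cyclic groups.
\end{proof}

\section{$\SU(3)$-character variety}\label{sec:SU3}

We now study $\cY=X(\G_{n,m},K)$, where $K$ is a compact, simply connected, simple group of rank $l$. Its points are the classes of pairs $(A,B)\in K^2$ with $A^n=B^m$. As in \cite{GMM}, we use the map that records the eigenvalues of $A$ and $B$, whose fibers are double coset spaces. The new ingredient is the homotopy type of its image.

\subsection{The space of eigenvalues}

Let $\mathfrak t$ be the Lie algebra of a maximal torus, triangulated by the alcoves of the affine Weyl group. The closed fundamental alcove $\cA$ is an $l$-simplex, and $\exp$ identifies it with the space of conjugacy classes of $K$. Let $f:\mathfrak t\to\cA$ be the simplicial folding map, so that $\exp\xi$ is conjugate to $\exp f(\xi)$. The \emph{type} of a simplex $\sigma$ is the set of vertices of $f(\sigma)$.

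The dilate $\Delta_n=n\cA$ is bounded by walls, so it is a convex union of alcoves. We record the class of $A=\exp\xi$, $\xi\in\cA$, by the point $n\xi\in\Delta_n$. Then $f(n\xi)$ is the class of $A^n$. Doing the same for $B$, we get the eigenvalue map
$$
 H:\cY\to\cB=\{(\xi,\eta)\in\Delta_n\times\Delta_m\mid f(\xi)=f(\eta)\}.
$$
It is surjective: if $A^n$ and $B^m$ are conjugate, we can make them equal by conjugating $B$. The space $\cB$ is a simplicial complex. Its simplices are the pairs $(\sigma,\tau)$ of simplices of $\Delta_n$ and $\Delta_m$ of the same type, and its facets are the pairs of alcoves.

\begin{prop}\label{prop:base}
The complex $\cB$ is homotopy equivalent to a wedge of $l$-spheres.
\end{prop}

\begin{proof}
We adapt the usual shelling of a Coxeter complex \cite{Bjorner}. Order the alcoves of $\Delta_n$ by non-decreasing gallery distance from $\cA$. Let $D(C)$ be the set of types of those vertices of an alcove $C$ whose opposite wall separates $C$ from $\cA$.

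Let $\sigma$ be a face of $C\subset\Delta_n$. Among the alcoves containing $\sigma$, there is a unique one nearest to $\cA$. It equals $C$ if and only if the type of $\sigma$ contains $D(C)$. It lies on a minimal gallery from $\cA$ to $C$, and hence in $\Delta_n$, by convexity. So $C$ is the first alcove of $\Delta_n$ containing $\sigma$ exactly when the type of $\sigma$ contains $D(C)$. The same applies to $\Delta_m$.

Order the facets $(C,C')$ of $\cB$ lexicographically. The first facet containing $(\sigma,\tau)$ is formed by the first alcove containing $\sigma$ and the first one containing $\tau$. Thus the faces of $(C,C')$ that lie in no earlier facet are those whose type contains $D(C)\cup D(C')$. This means that the order is a shelling. A pure shellable complex of dimension $l$ is homotopy equivalent to a wedge of $l$-spheres.
\end{proof}

\subsection{The fibers of the eigenvalue map}

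We write $K_g$ for the centralizer of $g\in K$. It contains a maximal torus, and it is connected because $K$ is simply connected.

\begin{lem}\label{lem:fiber}
Let $A^n=B^m=C$. The fiber of $H$ through $(A,B)$ is homeomorphic to $K_A\backslash K_C/K_B$, and it is connected and simply connected.
\end{lem}

\begin{proof}
Every point of the fiber is represented by a pair $(A,gBg^{-1})$. The relation $(gBg^{-1})^m=C$ says that $g\in K_C$. Two such pairs are conjugate exactly when they define the same double coset. The manifold $K_C/K_B$ is simply connected, since $K_B$ is connected and of maximal rank. Its quotient by the compact connected group $K_A$ is then simply connected \cite[II.6.3]{Bredon}.
\end{proof}

The spaces $\cY$, $\cB$ and the fibers of $H$ are compact and semi-algebraic, hence polyhedra. We shall apply Smale's Vietoris theorem \cite{Smale} in the following form: a continuous surjection between connected compact polyhedra, whose fibers are $k$-connected polyhedra, induces isomorphisms on $\pi_i$ for $i\leq k$.

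\begin{cor}\label{cor:pi1}
If $l\geq2$, then $X(\G_{n,m},K)$ and $X(\G_{n,m},K_\CC)$ are simply connected.
\end{cor}

\begin{proof}
The space $\cY$ is connected, since $\cB$ and the fibers are. By Smale's theorem and Proposition \ref{prop:base}, $\pi_1(\cY)=\pi_1(\cB)=1$. Now apply Theorem \ref{thm:flawed}.
\end{proof}

For the rest of this section, $K=\SU(3)$.

\begin{lem}\label{lem:fibers3}
If $C$ is central and both $A$ and $B$ have three distinct eigenvalues, the fiber is homeomorphic to $S^4$. All other fibers are contractible.
\end{lem}

\begin{proof}
A centralizer in $\SU(3)$ is a maximal torus $T$, a copy of $\U(2)$, or $\SU(3)$. If $K_A$ or $K_B$ equals $K_C$, the fiber is a point. Otherwise there are three cases.
\begin{enumerate}
\item $K_C\cong\U(2)$, and $K_A$, $K_B$ are tori. The fiber is $T\backslash\CC P^1$, a closed interval.
\item $K_C=\SU(3)$, and one of $K_A$, $K_B$ is a copy of $\U(2)$. The fiber is $T\backslash\CC P^2$ or $\U(2)\backslash\CC P^2$, a closed triangle or a closed interval.
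\item $K_C=\SU(3)$, and $K_A$, $K_B$ are tori. The fiber is the quotient of the flag manifold $\SU(3)/T$ by $T$. This is $S^4$ by a theorem of Buchstaber and Terzi\'c \cite[Section 15]{BT}; see also \cite[Section 3]{KT}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Cell counting}

The triangle $\Delta_n$ has $n^2$ alcoves, $\frac32n(n+1)$ edges and $\frac12(n+1)(n+2)$ vertices. Of these vertices, $\frac12(n-1)(n-2)$ are interior.

Since $n$ and $m$ are coprime, we may assume that $3\nmid n$. Multiplying $A$ by $e^{2\pi i/3}$ rotates $\Delta_n$ and multiplies $A^n$ by a non-trivial central element. So it permutes cyclically the three types of vertices, and also the three types of edges. Hence the vertices, the interior vertices and the edges of $\Delta_n$ are equally distributed among their three types. In each case, one third of the pairs formed with a simplex of $\Delta_m$ of the same dimension have matching types. This gives
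\begin{equation}\label{eq:chi}
\begin{split}
 \chi(\cB)&=\tfrac1{12}(n+1)(n+2)(m+1)(m+2)-\tfrac34nm(n+1)(m+1)+n^2m^2\\
 &=1+\tfrac16(n-1)(m-1)(2nm-n-m-4)=1+N_2 .
\end{split}
\end{equation}

The element $A^n$ is central exactly when $A$ corresponds to a vertex of $\Delta_n$, and $A$ has distinct eigenvalues exactly when it corresponds to an interior point. Thus the spherical fibers lie over the pairs of interior vertices of the same type. Their number is
$$
 \tfrac13\cdot\tfrac12(n-1)(n-2)\cdot\tfrac12(m-1)(m-2)=N_4,
$$
in agreement with the count of $4$-dimensional components in \cite{MP,GMM}.

\subsection{Homotopy type}

\begin{thm}\label{thm:wedge}
For all coprime $n,m$, we have
$$
 X(\G_{n,m},\SL(3,\CC))\simeq X(\G_{n,m},\SU(3))\simeq\bigvee_{N_2}S^2\vee\bigvee_{N_4}S^4 .
$$
\end{thm}

\begin{proof}
The first equivalence is Theorem \ref{thm:flawed}. Let $\cY^+$ be the polyhedron obtained from $\cY$ by attaching a cone to each of the $N_4$ spherical fibers. Extend $H$ to $\cY^+$ by making it constant on each cone. By Lemma \ref{lem:fibers3}, all the fibers of the extension are contractible. So it is a homotopy equivalence, by the theorems of Smale and Whitehead. Proposition \ref{prop:base} and \eqref{eq:chi} then give $\cY^+\simeq\bigvee_{N_2}S^2$.

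The pair $(\cY^+,\cY)$ has homology $\ZZ^{N_4}$, concentrated in degree $5$. By its long exact sequence, $H_2(\cY)=\ZZ^{N_2}$, the group $H_4(\cY)$ is freely generated by the spherical fibers, and all other reduced homology groups vanish. As $\cY$ is simply connected, the Hurewicz theorem lets us represent a basis of $H_2(\cY)$ by maps from $S^2$. Together with the spherical fibers, joined to the base point by paths, these define a homology equivalence $\bigvee_{N_2}S^2\vee\bigvee_{N_4}S^4\to\cY$. Both spaces are simply connected, so it is a homotopy equivalence.
\end{proof}

\begin{rem}
For $n=2$ we get $N_2=\frac12(m-1)(m-2)$ and $N_4=0$, which recovers the homology found in \cite{GMM}. In general,
$$
 \chi(\cY)=1+N_2+N_4=1+(n-1)(m-1)\left(\frac{n+m-4}{2}+\frac{5(n-2)(m-2)}{12}\right).
$$
This is the formula obtained in \cite{GMM} for $n,m$ odd.
\end{rem}

\section{Character varieties of other knots}\label{sec:other}

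For complex $G$, the spaces in \eqref{eq:inclusion} form a semi-algebraic pair, and hence a CW pair. So being $G$-flawed is equivalent to \eqref{eq:inclusion} being a homotopy equivalence. In this section we write $L=\SL(2,\CC)$ and, for a finitely generated group $\Lambda$,
$$
 \cX(\Lambda)=X(\Lambda,L),\qquad \cY(\Lambda)=X(\Lambda,\SU(2)).
$$
We regard the points of $\cX(\Lambda)$ as characters $\chi:\Lambda\to\CC$. Complex conjugation is an involution $\sigma$ of $\cX(\Lambda)$ that fixes $\cY(\Lambda)$ pointwise. It provides the obstructions below.

\subsection{Hyperbolic knots}

\begin{thm}\label{thm:hyperbolic}
The group $\G$ of a hyperbolic knot is not $\SL(2,\CC)$-flawed.
\end{thm}

\begin{proof}
Let $C\subset\cX(\G)$ be an irreducible component containing the character of a lift of the holonomy representation. It is a curve, on which the trace of every non-trivial peripheral element is non-constant \cite[Proposition 1.1.1]{CGLS}. At each ideal point of $C$, the order of the pole of the trace of a peripheral element is the absolute value of a homomorphism $\ZZ^2\to\ZZ$ \cite[Lemma 1.4.1]{CGLS}. So some non-trivial peripheral element has finite trace there.

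Let $\Sigma$ be the normalization of $C\cup\sigma(C)$. It is a punctured Riemann surface with one or two components, and $\sigma$ lifts to an antiholomorphic involution of $\Sigma$. The curve $C\cup\sigma(C)$ is obtained from $\Sigma$ by identifying finitely many points, and it meets the other components of $\cX(\G)$ in a finite set. By the Mayer--Vietoris sequence, $H_1(\Sigma)\to H_1(\cX(\G))$ is injective.

Suppose that $\G$ is $L$-flawed. Then $\sigma$ acts trivially on $H_1(\cX(\G))$, and hence on $H_1(\Sigma)$. Let $p$ be an ideal point of $C$, and let $\delta_p$ be the class of a small positive loop around it. Since $\sigma$ reverses orientation, $\sigma_*\delta_p=-\delta_{\sigma(p)}$. Therefore $\delta_p+\delta_{\sigma(p)}=0$.

A linear combination of loops around punctures vanishes only if its coefficients are constant on the punctures of each component. So every ideal point of $C$ is $p$ or $\sigma(p)$. Choose a non-trivial peripheral element whose trace is finite at $p$. Its trace is also finite at $\sigma(p)$, so it is constant on $C$. This is a contradiction.
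\end{proof}

\subsection{Virtual retracts}

A subgroup of $\G$ is a \emph{virtual retract} if it is a retract of a finite index subgroup of $\G$. A virtual retract of a virtual retract is again one.

\begin{prop}\label{prop:virtual}
Let $\G$ be a finitely generated group with a virtual retract $\Lambda$ that is not $L$-flawed. Then $\G$ is not $G$-flawed for some complex reductive group $G$ whose identity component is a power of $L$.
\end{prop}

\begin{proof}
If $\Lambda$ is a retract of $\Lambda'$, the map \eqref{eq:inclusion} for $\Lambda$ is a retract of the one for $\Lambda'$. A retract of a homotopy equivalence is a homotopy equivalence. So we may assume that $\Lambda$ has finite index in $\G$.

We first construct a finite quotient $\pi:\G\to F$, with $\ker\pi\subset\Lambda$, such that
\begin{itemize}
\item[($*$)] if $\pi(g)$ is central in $F$, then $g$ normalizes $\Lambda$ and acts trivially on $\cX(\Lambda)$.
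\end{itemize}
For each coset $g\Lambda$ in the normalizer of $\Lambda$ that acts non-trivially on $\cX(\Lambda)$, choose $\rho\in R(\Lambda,L)$ and $\lambda\in\Lambda$ with
$$
 \delta=\tr\rho(g\lambda g^{-1})-\tr\rho(\lambda)\neq0 .
$$
Note that $\delta$ does not depend on the representative $g$. The entries of $\rho$ generate a finitely generated subring of $\CC$. This ring has a maximal ideal not containing $\delta$, and the residue field is finite. Reduce $\rho$ modulo that ideal. Let $\ker\pi$ be a finite index normal subgroup of $\G$ contained in $\Lambda$ and in the kernels of these finitely many reductions. If $\pi(g)$ is central, then $g\lambda g^{-1}\in\lambda\ker\pi$ for all $\lambda\in\Lambda$. So $g$ normalizes $\Lambda$ and lies in none of the cosets above. This proves ($*$).

The group $F$ acts on $\Omega=\G/\Lambda$. Take
$$
 G=L^\Omega\rtimes F,\qquad K=\SU(2)^\Omega\rtimes F,
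$$
and let $R_\pi\subset R(\G,G)$ be the set of lifts of $\pi$. Its image in $X(\G,G)$ is open and closed. This image is the quotient of $R_\pi$ by $L^\Omega\rtimes Z(F)$, where $Z(F)$ is the centre of $F$.

A lift of $\pi$ is the same as a map $h:\G\times\Omega\to L$ satisfying $h(\g\g',\omega)=h(\g,\g'\omega)h(\g',\omega)$. An element $u\in L^\Omega$ changes it to $u(\g\omega)h(\g,\omega)u(\omega)^{-1}$. Let $\omega_0$ be the trivial coset, and choose $\g_\omega\in\G$ with $\g_\omega\omega_0=\omega$ for each $\omega\neq\omega_0$. Then $h$ is determined by the representation $h(\cdot,\omega_0)|_\Lambda$ and the elements $h(\g_\omega,\omega_0)$, and these data are arbitrary. The group $L^{\Omega-\{\omega_0\}}$ fixes the representation and acts simply transitively on the remaining data. Hence the quotient of $R_\pi$ by $L^\Omega$ is $\cX(\Lambda)$.

If $\pi(g)\in Z(F)$, conjugating $\rho\in R_\pi$ by $\pi(g)$ agrees with conjugating it by $\rho(g)$, up to the action of $L^\Omega$. This induces the action of $g$ on $\cX(\Lambda)$, which is trivial by ($*$). Thus $\cX(\Lambda)$ is an open and closed subset of $X(\G,G)$. The same argument identifies its intersection with $X(\G,K)$ with $\cY(\Lambda)$. So if $\G$ were $G$-flawed, $\Lambda$ would be $L$-flawed.
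\end{proof}

\subsection{Amalgams of torus knot groups}

\begin{lem}\label{lem:smith}
Suppose that the set $\cX(\Lambda)^\sigma$ of real characters has a non-empty open and closed subset disjoint from $\cY(\Lambda)$. Then $\Lambda$ is not $L$-flawed.
\end{lem}

\begin{proof}
The pair $(\cX(\Lambda),\cY(\Lambda))$ and the involution $\sigma$ are semi-algebraic. So the pair is equivariantly triangulable, and it is finite dimensional. By Smith theory \cite[Chapter III]{Bredon}, the vanishing of $H_*(\cX(\Lambda),\cY(\Lambda);\ZZ_2)$ implies that of $H_*(\cX(\Lambda)^\sigma,\cY(\Lambda);\ZZ_2)$. By hypothesis, the latter is non-zero in degree $0$.
\end{proof}

In $\G_{n,m}$, set $c=a^n$, $x=a^u$ and $y=b^v$, where $um+vn=1$. Then $\mu=xy$ is a meridian, and $c\mu^{-nm}$ is a longitude \cite[Chapter 3]{BZ}. The quotient $\G_{n,m}/\la c\ra$ is the free product $\ZZ_n*\ZZ_m$, with factors generated by $x$ and $y$. The automorphism inverting $a$ and $b$ takes $\mu$ to a conjugate of $\mu^{-1}$, so the orientation of the meridian is irrelevant below.

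\begin{prop}\label{prop:amalgam}
Let $\G_i=\G_{n_i,m_i}$, $i=1,2$, be groups of non-trivial torus knots. Let $\Lambda$ be their amalgam along $\g_1=\g_2$, where $\g_i\in\G_i$ and either
\begin{enumerate}
\item $\g_1=\mu_1$ and $\g_2=\mu_2$, or
\item $\G_2$ is a copy of $\G_1$, and $\g_i=\mu_i^kc_i^j$ with $k\neq0$.
\end{enumerate}
Then $\Lambda$ is not $L$-flawed.
\end{prop}

\begin{proof}
Put $\alpha_i=\pi/n_i$ and $\beta_i=\pi/m_i$, so that $\alpha_i+\beta_i<\pi$. Let $A_i,B_i\in\SL(2,\RR)$ be conjugate in $\SL(2,\RR)$ to the rotation matrices of angles $\alpha_i,\beta_i$, with fixed points at distance $d$ in the hyperbolic plane. Then
$$
 \tr A_iB_i=2\cos\alpha_i\cos\beta_i-2\sin\alpha_i\sin\beta_i\cosh d .
$$
Choosing $d$ and conjugating, we arrange that $A_iB_i=\diag(-2,-\frac12)$. The assignment $x_i\mapsto A_i$, $y_i\mapsto B_i$, $c_i\mapsto\Id$ defines a representation of $\G_i$ into $\PSL(2,\RR)$. It lifts to $\rho_i:\G_i\to\SL(2,\RR)$, because $H^2(\G_i;\ZZ_2)=0$. After twisting by a sign character, we have $\rho_i(\mu_i)=A_iB_i$. Then $\rho_i(x_i)=\epsilon_iA_i$ and $\rho_i(y_i)=\epsilon_iB_i$ for some sign $\epsilon_i$. In case (2), take $\rho_2=\rho_1$. In both cases, $\rho_1$ and $\rho_2$ glue to a representation of $\Lambda$.

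Write $\g=\g_1=\g_2$. For a character $\chi$ of $\Lambda$, set
$$
 \la g,h\ra=\chi(gh)-\tfrac12\chi(g)\chi(h),\qquad
 \Phi(\chi)=\la x_1,\g\ra\la x_2,\g\ra\la x_1,x_2\ra .
$$
For a representation into $\SL(2,\RR)$, $\la g,h\ra$ is the trace form evaluated on the traceless parts of $g$ and $h$. This form has signature $(2,1)$. An element is elliptic when its traceless part is timelike, and hyperbolic when it is spacelike. Let $V\subset\cX(\Lambda)^\sigma$ be the closed set defined by
$$
 \chi(x_i)=2\epsilon_i\cos\alpha_i,\qquad \chi(y_i)=2\epsilon_i\cos\beta_i,\qquad \chi(\mu_i)\leq-2,\qquad i=1,2 .
$$
It contains the character just constructed. We show that $U=V\cap\{\Phi\geq0\}$ satisfies the hypothesis of Lemma \ref{lem:smith}.

\smallskip
\emph{$\Phi$ does not vanish on $V$.} Let $\chi\in V$. Its restriction to $\la x_i,y_i\ra$ is irreducible, since otherwise $\chi(\mu_i)=2\cos(\alpha_i\pm\beta_i)>-2$. A real irreducible character comes from a representation into $\SU(2)$ or $\SL(2,\RR)$ \cite[Proposition III.1.1]{MS}. In $\SU(2)$ we would have $\mu_i=-\Id$, contradicting irreducibility. So $\chi$ comes from $\SL(2,\RR)$.

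By Schur's lemma, $c_i$ maps to $\pm\Id$. As $\mu_i$ is hyperbolic or parabolic, the traceless part of $\g$ is a non-zero multiple of that of $\mu_i$. Moreover,
$$
 \la x_i,\mu_i\ra=\tfrac12\chi(x_i)\chi(\mu_i)-\chi(x_i^{-1}\mu_i)=\epsilon_i\big(\chi(\mu_i)\cos\alpha_i-2\cos\beta_i\big)\neq0,
$$
because the two cosines are non-negative and not both zero. Finally, $\la x_1,x_2\ra\neq0$, as both vectors are timelike. So $\Phi(\chi)\neq0$.

\smallskip
\emph{$U$ is non-empty.} Conjugate $\rho_2$ by $\diag(1,-1)$. This fixes $\rho_2(\g)$, so we get another point of $V$, with the same values of $\la x_1,\g\ra$ and $\la x_2,\g\ra$. The conjugation exchanges the two halves of the timelike cone, so $\la x_1,x_2\ra$ changes sign. Hence $\Phi>0$ at one of the two points.

\smallskip
\emph{$U$ is open and disjoint from $\cY(\Lambda)$.} Let $\chi\in U$, so that $\Phi(\chi)>0$. The value of $\Phi$ is unchanged if any of the three vectors involved is replaced by its negative. If $\g$ were not spacelike, we could therefore put all three in the same half of the closed light cone. Each factor would then be non-positive, giving $\Phi(\chi)\leq0$. So $\g$ is hyperbolic and $\chi(\mu_i)<-2$. In particular, $\chi\notin\cY(\Lambda)$.

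The strict inequalities persist near $\chi$, and so does the irreducibility of the restrictions to $\G_i$. Thus $c_i=\pm\Id$ near $\chi$, and $x_i^{2n_i}=y_i^{2m_i}=\Id$. The traces of $x_i$ and $y_i$ then take finitely many values, so they are constant near $\chi$. Hence $U$ is open in $\cX(\Lambda)^\sigma$. It is closed by definition.
\end{proof}

A \emph{graph knot} is a knot whose exterior has only Seifert fibered pieces in its JSJ decomposition. These are the knots obtained from the unknot by repeated cabling and connected sum \cite[Section 4]{Gordon}.

\begin{prop}\label{prop:graph}
The group $\G$ of a graph knot that is not a torus knot has a virtual retract as in Proposition \ref{prop:amalgam}.
\end{prop}

\begin{proof}
We use induction on the number of operations needed to build the knot. We write $\G_J$ for the group of a knot $J$.

Suppose that the knot is a sum of non-trivial graph knots $J_1$ and $J_2$. Then $\G$ is the amalgam of $\G_{J_1}$ and $\G_{J_2}$ along meridians. If both are torus knots, we are in case (1). Otherwise, say that $J_1$ is not. Abelianizing $\G_{J_2}$ retracts $\G$ onto $\G_{J_1}$, and we apply the induction hypothesis.

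Suppose that the knot is the $(p,q)$-cable of a non-trivial graph knot $J$, with winding number $p\geq2$. Then $\G$ is the amalgam of $\G_J$ and an infinite cyclic group $\la w\ra$ along $\g=w^p$. Here $\g=\mu^q\lambda^p$, for a meridian $\mu$ and a longitude $\lambda$ of $J$. Consider the map $\G\to\ZZ_p$ that kills $\G_J$ and sends $w$ to $1$. Its kernel is the amalgam of the $p$ groups $w^i\G_Jw^{-i}$ along $\la\g\ra$. By folding factors together, this kernel retracts onto $\G_J$, and also onto the double of $\G_J$ along $\la\g\ra$.

If $J$ is not a torus knot, we apply the induction hypothesis to $\G_J$. If $\G_J=\G_{n,m}$, then $\g=\mu^kc^{\pm p}$ with $k=q\mp pnm$. As $p\nmid q$, we have $k\neq0$, and the double is as in case (2).
\end{proof}

\subsection{Knots with a hyperbolic piece}

The next statement follows from known results on Dehn filling and special cube complexes.

\begin{prop}\label{prop:surface}
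Suppose that the JSJ decomposition of a knot exterior $M$ has a hyperbolic piece $M_0$. Then $\G=\pi_1(M)$ virtually retracts onto a closed orientable surface group of genus at least $2$.
\end{prop}

\begin{proof}
The group $\Pi=\pi_1(M_0)$ is torsion-free and hyperbolic relative to its cusp subgroups $P_1,\ldots,P_k$. Given finite index subgroups $Q_i\subset P_i$, let $\overline\Pi$ be the quotient of $\Pi$ by their normal closure. We use the following results.
\begin{enumerate}
\item $\Pi$ contains a quasi-Fuchsian subgroup $S$ without parabolic elements, isomorphic to a closed orientable surface group of genus at least $2$ \cite{MZ,BC}. In particular, $S$ is relatively quasiconvex and meets the conjugates of the $P_i$ trivially.
\item $\Pi$ is virtually compact special \cite{Wise}. Consequently, there are finite index subgroups $\dot P_i\subset P_i$ such that $\overline\Pi$ is hyperbolic and virtually compact special whenever $Q_i\subset\dot P_i$ for all $i$ \cite[Theorem 15.6]{Wise}, \cite[Theorem 2]{Einstein}.
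\item If the $Q_i$ avoid a certain finite set of non-trivial elements, then $S$ injects into $\overline\Pi$ with relatively quasiconvex image \cite[Section 4]{AGM}. As the groups $P_i/Q_i$ are finite, the image is quasiconvex.
\item A quasiconvex subgroup of a hyperbolic, virtually compact special group has a finite index subgroup that is a virtual retract \cite[Section 7]{HW}.
\item The fundamental group of a closed orientable irreducible $3$-manifold induces the full profinite topology on the group of each JSJ piece \cite[Theorem A]{WZ}.
\end{enumerate}

Choose the $Q_i$ so that (2) and (3) apply. By (4), after replacing $S$ by a finite index subgroup, there are a finite index subgroup $\Pi_1\subset\Pi$ and a retraction $r:\Pi_1\to S$ that factors through the image of $\Pi_1$ in $\overline\Pi$. Cusp subgroups have finite image in $\overline\Pi$, and $S$ is torsion-free. So $r$ kills every parabolic element of $\Pi_1$.

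Applying (5) to the double of $M$, we find a finite index subgroup $\G'\subset\G$ with $\G'\cap\Pi\subset\Pi_1$. In the corresponding cover of $M$, the group $\G'\cap\Pi$ is the fundamental group of a piece lying over $M_0$, and $r$ kills all the boundary tori of this piece. So $r|_{\G'\cap\Pi}$ extends to a homomorphism $r':\G'\to S$, trivial on the other vertex groups and on the stable letters. The group $S'=S\cap\G'$ has finite index in $S$, and $r'$ restricts to the identity on it. Hence $r'$ retracts the finite index subgroup $(r')^{-1}(S')$ onto $S'$.
\end{proof}

\subsection{Characterization of torus knots}

\begin{thm}
Let $\G$ be the group of a knot in $S^3$. The following are equivalent.
\begin{enumerate}
\item The knot is a torus knot.
\item $\G$ is $G$-flawed for every reductive group $G$.
\item The inclusion \eqref{eq:inclusion} is a homotopy equivalence for every complex reductive group $G$ whose identity component is a power of $\SL(2,\CC)$.
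\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:flawed} shows that (1) implies (2), and clearly (2) implies (3). Suppose that the knot is not a torus knot. By Thurston's hyperbolization theorem, either it is a graph knot or its exterior has a hyperbolic piece. In the first case, Propositions \ref{prop:graph} and \ref{prop:amalgam} give a virtual retract of $\G$ that is not $L$-flawed. In the second case, Proposition \ref{prop:surface} gives one, since closed orientable surface groups of genus at least $2$ are not $L$-flawed \cite{BF}. By Proposition \ref{prop:virtual}, (3) fails.
\end{proof}

For hyperbolic knots, and for sums of two non-trivial torus knots, Theorem \ref{thm:hyperbolic} and Proposition \ref{prop:amalgam} show that $G=\SL(2,\CC)$ is enough. We leave open whether this single group distinguishes torus knots from all satellite knots as well.

\end{document}
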